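\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm_nonumber}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\k{\Bbbk}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\f{{\mathfrak f}}
\def\PP{{\mathfrak P}}
\def\V{{\mathcal V}}
\def\Rees{{\mathcal R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sdef}{sdefect}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{A gap theorem for the symbolic defect sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

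\begin{abstract}
Let $I$ be a homogeneous ideal of height $h$ in a polynomial ring, and let $\sdef(I,m)$ be the minimal number of generators of $I^{(m)}/I^m$. We prove that either the symbolic Rees algebra of $I$ is a finite module over the Rees algebra, or there is a $k$ such that $\sdef(I,m)\geq\binom{m-k+h-1}{h-1}$ for all $m\geq k$. The symbolic Rees algebra is not assumed to be Noetherian, and the leading term of the bound is optimal. We then determine all symbolic defect sequences below this threshold: for $h\geq2$, they are exactly the sequences that start with $0$ and are eventually polynomial of degree at most $h-2$. In particular, the bounded symbolic defect sequences are exactly the eventually constant sequences that start with $0$. We also show that the symbolic defect of a finite set of points in $\P^n$ is either identically zero or of exact order $m^{n-1}$.
\end{abstract}

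\maketitle

\section{Introduction}

Fix a field $\k$ and a homogeneous ideal $I$ of $R=\k[x_0,\ldots,x_n]$. The symbolic power $I^{(m)}$ contains the ordinary power $I^m$, and is often larger. Galetto, Geramita, Shin, and Van Tuyl \cite{GGSV} proposed to measure the difference by the {\it symbolic defect}
\[\sdef(I,m)=\mu(I^{(m)}/I^m),\]
where $\mu$ denotes the minimal number of generators. They studied this number for star configurations and for points in $\P^2$, mainly when $m=2$. They also asked how consecutive terms of the {\it symbolic defect sequence} $\{\sdef(I,m)\}_{m\geq1}$ are related, and how the sequence behaves in the long run. For eight general points in $\P^2$ they found that it begins $0,1,3,6,10,9,7$. Drabkin and Guerrieri \cite{DG} went on to ask for which ideals the sequence is bounded, and how fast it grows.

Earlier work on these questions includes the following. When the symbolic Rees algebra $\Rees_s(I)=\bigoplus_{m\geq0}I^{(m)}t^m$ is Noetherian, the sequence is eventually quasi-polynomial \cite[Theorem 2.4]{DG}; Banerjee, H\`a, and Lama \cite{BHL} consider an extension to pairs of filtrations. There are formulas for star configurations and matroids, due to Mantero \cite{Man} and Mantero and Nguyen \cite{MN}, and Oltsik \cite{Olt} gives upper bounds and examples for monomial ideals. Upper bounds for $\mu(I^{(m)})$, and hence for the symbolic defect, appear in the work of Dao and Monta\~no \cite{DM} and Monta\~no \cite{Mon}.

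Much less has been known about lower bounds. For a radical ideal of dimension one that is not a complete intersection, the theorem of Cowsik and Nori \cite{CN} implies that $\sdef(I,m)\geq1$ for $m\gg0$; see Huneke \cite{Hun} for sharper results in height two. By a theorem of Ulrich and Validashti \cite{UV}, the length of $I^{(m)}/I^m$ then has order $m^{\dim R}$. A cyclic module can have this length, so the length alone does not exclude a bounded symbolic defect. A further difficulty is that $\Rees_s(I)$ need not be Noetherian, even for points in $\P^2$.

This paper addresses the following question.

\begin{ques}\label{mainquestion}
How slowly can a symbolic defect sequence grow, and which slowly growing sequences occur?
\end{ques}

After collecting background in Section 2, we prove the main result in Section 3. It holds, more generally, for every nonzero proper ideal of an excellent normal local domain. We write $\Rees(I)=R[It]$ for the Rees algebra.

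\begin{thm_nonumber}[Theorem \ref{gap}]
Let $I$ be a nonzero proper homogeneous ideal of height $h$. If $\Rees_s(I)$ is not a finite $\Rees(I)$-module, then there is an integer $k\geq1$ such that
\[\sdef(I,m)\geq\binom{m-k+h-1}{h-1}\quad\text{for all } m\geq k.\]
\end{thm_nonumber}

Thus slow growth of the symbolic defect, even along a subsequence, forces $\Rees_s(I)$ to be finitely generated. The obstacle in the proof is that a module can have far fewer generators than its submodules. We avoid it by mapping $I^{(m)}/I^m$ to a module over a discrete valuation ring. This ring is found at a place where two exceptional divisors of the normalized blow-up of $I$ meet.

In Section 4 we deduce a quantitative form of the Cowsik--Nori theorem. It gives the order of growth of the symbolic defect for every finite set of points.

\begin{thm_nonumber}[Theorem \ref{points}]
Let $I$ be the ideal of a finite set of points in $\P^n$ that is not a complete intersection. Then there are positive integers $k$ and $r$ such that
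\[\binom{m-k+n-1}{n-1}\leq\sdef(I,m)\leq\binom{rm+n-1}{n-1}\quad\text{for all } m\geq k.\]
\end{thm_nonumber}

In Section 5 we construct primary ideals with prescribed symbolic defects. In Section 6 we combine the construction with the lower bound to answer Question \ref{mainquestion}.

\begin{thm_nonumber}[Theorem \ref{classification}]
Let $h\geq2$, and let $f(1),f(2),\ldots$ be nonnegative integers with $\liminf_{m\to\infty}(h-1)!\,f(m)/m^{h-1}<1$. Then $f$ is the symbolic defect sequence of a homogeneous ideal of height $h$ if and only if $f(1)=0$ and $f$ is eventually polynomial of degree at most $h-2$. Every such $f$ is realized by a zero-dimensional subscheme of $\P^h$.
\end{thm_nonumber}

In particular, there is no general relation among the terms $\sdef(I,m)$ in any finite range of exponents $m\geq2$. The theorem is modeled on the characterizations of depth functions of ordinary and symbolic powers in \cite{HNTT,NT}. We end with an example showing that the constant $1/(h-1)!$ in the lower bound is attained. The ideals that we construct are not radical, and the realization problem for radical ideals remains open.

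\section{Background results}

Let $R$ be a Noetherian local domain or a polynomial ring over $\k$, with maximal ideal or homogeneous maximal ideal $\m$. Let $I$ be a nonzero proper ideal, homogeneous in the second case. As in \cite{GGSV}, symbolic powers are defined using all associated primes:
\[I^{(m)}=\bigcap_{P\in\Ass(R/I)}(I^mR_P\cap R)=I^mR_W\cap R,
\qquad W=R\setminus\bigcup_{P\in\Ass(R/I)}P.\]
Hence $\sdef(I,1)=0$. We write $\overline{I}$ for the integral closure of $I$, $\ell(I)$ for its analytic spread, $\lambda$ for length, and $\kappa(P)$ for the residue field at a prime $P$. The zero polynomial counts as a polynomial of degree at most $\delta$ for every $\delta\geq0$.

The algebra $\Rees_s(I)$ is a finite $\Rees(I)$-module if and only if $I^{(m+1)}=I\,I^{(m)}$ for $m\gg0$. In the graded case, neither this condition nor the symbolic defect changes when we localize at $\m$. So results about excellent regular local rings apply to homogeneous ideals.

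We begin with two simple facts.

\begin{lem}\label{finitecase}
If $\Rees_s(I)$ is a finite $\Rees(I)$-module, then $\sdef(I,m)$ is eventually polynomial in $m$.
\end{lem}

\begin{proof}
It is the Hilbert function of $(\Rees_s(I)/\Rees(I))\otimes_RR/\m$, which is a finite graded module over the standard graded algebra $\Rees(I)\otimes_RR/\m$.
\end{proof}

\begin{lem}\label{gcd}
Let $R$ be a polynomial ring, $g$ a nonzero form, and $J$ a proper homogeneous ideal of height at least two. Then $\sdef(gJ,m)=\sdef(J,m)$ for all $m$.
\end{lem}

\begin{proof}
By the exact sequence $0\to R/J\to R/gJ\to R/\langle g\rangle\to0$, the associated primes of $R/gJ$ are those of $R/J$ together with the minimal primes of $g$. The latter do not contain $J$. Localizing at them shows that $g^m$ divides every element of $(gJ)^{(m)}$. Localizing at the others then gives $(gJ)^{(m)}=g^mJ^{(m)}$.
\end{proof}

We use the standard properties of excellent rings. They are universally catenary, and excellence passes to algebras essentially of finite type. The normalization of an excellent domain is finite, and the completion of an excellent normal local domain is a domain. We also need four classical theorems.

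\begin{thm}[Hartshorne--Lichtenbaum {\cite[Theorem 3.1]{Har}}]\label{HL}
Let $O$ be a Noetherian local ring of dimension $d$ whose completion is a domain. If $\mathfrak a$ is a proper ideal with $\dim O/\mathfrak a>0$, then $H^d_{\mathfrak a}(O)=0$.
\end{thm}

\begin{thm}[{\cite[Theorems 15.5 and 15.6]{Mat}}]\label{dimformula}
Let $C\subseteq C'$ be Noetherian domains, let $\n$ be a prime of $C'$, and let $Q=\n\cap C$. Then
\[\hgt\n+\trdeg_{\kappa(Q)}\kappa(\n)\leq\hgt Q+\trdeg_CC'.\]
Equality holds if $C$ is universally catenary and $C'$ is a finitely generated $C$-algebra.
\end{thm}

\begin{thm}[McAdam \cite{McA}; see {\cite[Chapters 5 and 10]{SH}}]\label{mcadam}
Let $I$ be a nonzero proper ideal of an excellent domain $R$, and let $S$ be the normalization of $R[It,t^{-1}]$. The contractions to $R$ of the minimal primes of $t^{-1}S$ are exactly the primes $Q\supseteq I$ with $\ell(IR_Q)=\hgt Q$.
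\end{thm}

\begin{thm}[Cowsik--Nori \cite{CN}]\label{cowsiknori}
A radical ideal $I$ of a regular local ring with $\ell(I)=\hgt I$ is a complete intersection.
\end{thm}

\section{A lower bound for the symbolic defect}

In this section $(R,\m)$ is an excellent normal local domain and $I$ is a nonzero proper ideal of height $h$. Put $u=t^{-1}$ and $I^m=I^{(m)}=R$ for $m\leq0$. We work with three graded subrings of $R[t,u]$:
\[A=\bigoplus_{m\in\mathbb Z}I^mt^m,\qquad
A'=\bigoplus_{m\in\mathbb Z}I^{(m)}t^m,\qquad
S=\bigoplus_{m\in\mathbb Z}\overline{I^m}\,t^m.\]
Here $A=R[It,u]$ and $A'=A_W\cap R[t,u]$. The ring $S$ is the normalization of $A$, so it is finite over $A$. Since $S_u=A_u=R[t,u]$, we can fix $c\geq0$ with $u^cS\subseteq A$. Then
\begin{equation}\label{conductor}
u^c(S_W\cap S_u)\subseteq A'.
\end{equation}

The minimal primes of $uS$ are homogeneous and have height one. Call such a prime {\it retained} if it is disjoint from $W$, and {\it discarded} otherwise. Because $S$ is normal, an element of $R[t,u]$ belongs to $S$ if and only if it belongs to $S_\p$ for every minimal prime $\p$ of $uS$.

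\begin{lem}\label{retained}
There is at least one retained prime. If there is no discarded prime, then $A'\subseteq S$.
\end{lem}

\begin{proof}
The ideal $uS\cap R=\overline I$ is contained in $\sqrt I$, which is disjoint from $W$. So $uS_W\neq S_W$, and this proves the first statement. For the second, note that $A'\subseteq A_W\subseteq S_\p$ for every retained prime $\p$.
\end{proof}

\subsection{Where a retained and a discarded prime meet}

The next lemma produces an element that has a pole when it is restricted to a retained component. The first half of the proof is the Mayer--Vietoris argument for Grothendieck's connectedness theorem (see \cite{BR}). The second half is a form of Nagata's theorem that the complement of a curve in a normal affine surface is affine.

\begin{lem}\label{crossing}
Suppose that there is a discarded prime. Then there are a retained prime $\p$, a prime $\n\supset\p$ of $S$ of height two, and elements
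\[\omega\in W\cap\n,\qquad\sigma\in S\setminus\n,\qquad g\in S_W\cap S_u\]
such that $\omega g\equiv\sigma\pmod{\p S_\p}$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the intersection of the retained primes and $\mathfrak b$ the intersection of the discarded primes. Both are proper homogeneous ideals, so their components of degree zero lie in $\m$. Hence $\mathfrak a+\mathfrak b\neq S$. Let $\n$ be a minimal prime of $\mathfrak a+\mathfrak b$. It contains a retained prime $\p$ and a discarded prime $\q$. Therefore $O=S_\n$ has dimension $d\geq2$. Its completion is a domain, since $O$ is excellent and normal.

The radical of $uS$ is $\mathfrak a\cap\mathfrak b$, so the Mayer--Vietoris sequence contains
\[H^{d-1}_{uO}(O)\longrightarrow H^d_{\n O}(O)\longrightarrow
H^d_{\mathfrak aO}(O)\oplus H^d_{\mathfrak bO}(O).\]
The last term is zero by Theorem \ref{HL}, and the middle term is nonzero. Thus $H^{d-1}_{uO}(O)\neq0$. As $uO$ is principal, we get $d=2$.

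Choose $\omega\in W\cap\q$. The ideal $\langle\omega,u\rangle O$ lies in $\q O$, so Theorem \ref{HL} gives $H^2_{\langle\omega,u\rangle}(O)=0$. In terms of the \v Cech complex, this says that $O_{\omega u}=O_u+O_\omega$. Write $1/(\omega u)=y_1+y_2$ with $y_1\in O_u$ and $y_2\in O_\omega$. Then
\[g_1:=uy_1=\frac1\omega-uy_2\in O_u\cap O_\omega.\]
Since $O_\omega\subseteq S_\p$ and $u\in\p$, we have $\omega g_1\equiv1\pmod{\p S_\p}$. Finally, choose $\sigma\in S\setminus\n$ such that $g=\sigma g_1$ lies in both $S_u$ and $S_\omega$.
\end{proof}

\subsection{Polar parts}

The element $g$ need not lie in $A'$, although $u^cg^j$ does for every $j\geq0$. So the poles of the symbolic powers may be visible only on an infinitesimal neighborhood of $\p$. We pass to the first neighborhood on which they are unbounded.

\begin{lem}\label{polar}
Suppose that there is a discarded prime, and let $\p\subset\n$ be as in Lemma \ref{crossing}. Then there are a discrete valuation ring $\V$ with fraction field $\kappa(\p)$ that dominates $D=(S/\p)_\n$, and a nonzero $A$-linear map
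\[\psi\colon A'\longrightarrow\kappa(\p)/\V\]
that vanishes on $A'\cap S$.
\end{lem}

\begin{proof}
Let $O=S_\n$, and let $\PP$ be the maximal ideal of the discrete valuation ring $S_\p$. For $i\geq0$ consider the $O$-module
\[H_i=S_\p/(O+\PP^i).\]
Thus $H_0=0$. For $i\geq1$, the kernel of the natural map $H_i\to H_{i-1}$ is
\begin{equation}\label{layer}
\PP^{i-1}\big/\big((O\cap\PP^{i-1})+\PP^i\big)\cong\kappa(\p)/\f_i.
\end{equation}
Here we identify $\PP^{i-1}/\PP^i$ with $\kappa(\p)$ by choosing a generator of $\PP^{i-1}$, and $\f_i$ is the image of $O\cap\PP^{i-1}$. It is a nonzero finitely generated $D$-submodule of $\kappa(\p)$.

Let $Y_i$ be the image of $A'\subseteq S_\p$ in $H_i$. Call an $A$-module {\it bounded} if some power of $\omega$ annihilates it.

\medskip
\noindent{\it Claim.} Some $Y_i$ is not bounded.

\noindent{\it Proof of Claim.} Take $i$ such that $u^c$ generates $\PP^{i-1}$, and use this generator in \eqref{layer}. By \eqref{conductor}, $u^cg^j\in A'$ for all $j\geq0$. Its class in $H_i$ is the class of $(\sigma/\omega)^j$ in $\kappa(\p)/\f_i$. If $\omega^bY_i=0$, then $D[\sigma/\omega]\subseteq\omega^{-b}\f_i$, and so $\sigma/\omega$ is integral over $D$. This is impossible, because $\sigma$ is a unit of $D$ and $\omega$ is a nonzero nonunit. \hfill$\Box$

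\medskip
Now let $i\geq1$ be the least index for which $Y_i$ is not bounded, and put $\f=\f_i$. Choose $b$ with $\omega^bY_{i-1}=0$. Then $\omega^bY_i$ lies in the kernel \eqref{layer}. Sending an element of $A'$ to $\omega^b$ times its class in $H_i$ therefore defines an $A$-linear map
\[\varphi\colon A'\longrightarrow\kappa(\p)/\f.\]
It vanishes on $A'\cap S$, and its image $\omega^bY_i$ is not bounded.

The normalization $\widetilde D$ of the one-dimensional domain $D$ is finite over $D$. Its localizations $\V_1,\ldots,\V_s$ at its maximal ideals are discrete valuation rings that dominate $D$. The kernel of
\[\kappa(\p)/\f\longrightarrow\bigoplus_{j=1}^s\kappa(\p)/\f\V_j\]
is $\f\widetilde D/\f$. This module has finite length over $D$, so it is bounded. Hence, for some $j$, the composite of $\varphi$ with the map to $\kappa(\p)/\f\V_j$ is nonzero. Put $\V=\V_j$. The fractional ideal $\f\V$ is principal, so $\kappa(\p)/\f\V\cong\kappa(\p)/\V$. This gives $\psi$.
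\end{proof}

\subsection{Counting generators}

We can now prove the main result. The equivalence of the three conditions below is classical (see \cite{McA,Sch}); the new statement is the inequality.

\begin{thm}\label{gap}
Let $I$ be a nonzero proper ideal of height $h$ in an excellent normal local domain $R$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $\Rees_s(I)$ is a finite $\Rees(I)$-module.
\item[$(ii)$] $I^{(m)}\subseteq\overline{I^m}$ for all $m\geq1$.
\item[$(iii)$] $\ell(IR_Q)<\hgt Q$ for every prime $Q\supseteq I$ that is not contained in an associated prime of $R/I$.
\end{enumerate}
If these conditions hold, then $\sdef(I,m)$ is eventually polynomial. If they fail, then there is an integer $k\geq1$ such that
\[\sdef(I,m)\geq\binom{m-k+h-1}{h-1}\quad\text{for all } m\geq k.\]
\end{thm}

\begin{proof}
The normalization of $\Rees(I)$ is $\bigoplus_{m\geq0}\overline{I^m}t^m$, and it is finite over $\Rees(I)$. So $(i)$ and $(ii)$ are equivalent. By Theorem \ref{mcadam} and prime avoidance, $(iii)$ says that there is no discarded prime. Lemma \ref{retained} then gives $(iii)\Rightarrow(ii)$. If $(iii)$ fails, Lemma \ref{polar} shows that $A'\not\subseteq S$, so $(ii)$ fails. The statement about polynomials is Lemma \ref{finitecase}.

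Assume that the conditions fail, and take $\p,\n,\omega,\V$, and $\psi$ from Lemmas \ref{crossing} and \ref{polar}. Since $\psi\neq0$, there is a homogeneous element $\gamma\in I^{(k)}t^k$ with $\psi(\gamma)\neq0$. Since $\psi$ vanishes on $A$, we have $k\geq1$.

Put $P=\p\cap R$ and $Q=\n\cap R$. We have $I=u\cdot It\subseteq\p$, so $\hgt P\geq h$. Let
\[V=\V\cap\kappa(P).\]
The image of $\omega$ is a nonzero nonunit of $V$. Hence $V$ is a discrete valuation ring, and it dominates $(R/P)_Q$. Let $K\subseteq\mathcal K$ be the residue fields of $V\subseteq\V$.

\medskip
\noindent{\it Claim.} There are $y_1,\ldots,y_h\in I$ such that the images of $y_1t,\ldots,y_ht$ in $\mathcal K$ are algebraically independent over $K$.

\noindent{\it Proof of Claim.} Apply Theorem \ref{dimformula} to $R\subseteq S$ and to $(R/P)_Q\subseteq V$. Since $\hgt\n=2$, we obtain
\[\trdeg_{\kappa(Q)}\kappa(\n)=\hgt Q-1
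\quad\text{and}\quad
\trdeg_{\kappa(Q)}K\leq\hgt Q-\hgt P-1.\]
The field $\kappa(\n)\subseteq\mathcal K$ is finite over $\kappa(\n\cap A)$. Since $u\in\n$, the latter field is generated over $\kappa(Q)$ by the image of $It$. So the subfield of $\mathcal K$ generated by $K$ and the image of $It$ has transcendence degree at least $\hgt Q-1$ over $\kappa(Q)$. Its transcendence degree over $K$ is therefore at least $\hgt P\geq h$. \hfill$\Box$

\medskip
Fix $m\geq k$, and let $M$ be the $V$-submodule of $\kappa(\p)/\V$ generated by $\psi(I^{(m)}t^m)$. The map $\psi$ is $R$-linear and vanishes on $I^mt^m$, and $R$ acts on its target through $V$. Hence
\[\mu_V(M)\leq\sdef(I,m).\]
For $\alpha\in\N^h$ with $|\alpha|=m-k$, put $\eta_\alpha=(y_1t)^{\alpha_1}\cdots(y_ht)^{\alpha_h}\in A$. Then $\eta_\alpha\gamma\in I^{(m)}t^m$, so the elements $\eta_\alpha\psi(\gamma)$ generate a $V$-submodule $M'$ of $M$.

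These generators are minimal. Indeed, suppose that $\sum v_\alpha\eta_\alpha\psi(\gamma)=0$ with $v_\alpha\in V$. Since $\psi(\gamma)\neq0$, the element $\sum v_\alpha\eta_\alpha$ of $\V$ is not a unit, so its image in $\mathcal K$ is zero. By the claim, every $v_\alpha$ lies in the maximal ideal of $V$.

Over the principal ideal domain $V$, a submodule needs no more generators than the module containing it. Consequently
\[\binom{m-k+h-1}{h-1}=\mu_V(M')\leq\mu_V(M)\leq\sdef(I,m).\qedhere\]
\end{proof}

\begin{rem}
The proof of the inequality uses only that $W$ is a multiplicative set disjoint from $I$. It therefore also applies to symbolic powers defined by minimal primes, whenever $(i)$ fails for them. Moreover, since $\psi$ vanishes on $A'\cap S$, the same bound holds for the number of generators of $(I^{(m)}+\overline{I^m})/\overline{I^m}$.
\end{rem}

\section{Application: Points and curve singularities}

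For ideals of dimension one, the lower bound is matched by an upper bound of the same order. Upper bounds of this kind are known (see \cite{DM} and its references), and we include a short proof. In this section $R$ is either an excellent regular local ring of dimension $n+1$ or the polynomial ring $\k[x_0,\ldots,x_n]$, with $n\geq2$.

\begin{lem}\label{upper}
Suppose that all associated primes of $R/I$ have height $n$. Then there is an $r\geq1$ such that $\mu(I^{(m)})\leq\binom{rm+n-1}{n-1}$ for all $m\geq1$.
\end{lem}

\begin{proof}
We may assume that $R$ is local. Choose $x\in\m\setminus\m^2$ outside the minimal primes of $I$. Then $R'=R/xR$ is regular of dimension $n$; let $\m'$ be its maximal ideal. Choose $r$ with $(\m')^r\subseteq IR'$, and choose $y\in\m'\setminus(\m')^2$.

Since $x$ is a nonzerodivisor on $R/I^{(m)}$, the ideal $J=I^{(m)}R'$ has $\mu(J)=\mu(I^{(m)})$. It contains $(\m')^{rm}$, so it has the same number of generators as the submodule $M=J/(\m')^{rm+1}$ of $Y=R'/(\m')^{rm+1}$. These modules have finite length, and thus
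\[\mu(M)\leq\lambda(M/yM)=\lambda(0:_My)\leq\lambda(0:_Yy)=\lambda(Y/yY)=\binom{rm+n-1}{n-1}.\qedhere\]
\end{proof}

\begin{thm}\label{points}
Let $I$ be a radical ideal with $\dim R/I=1$, such as the ideal of a finite set of points in $\P^n$. If $I$ is a complete intersection, then $\sdef(I,m)=0$ for all $m$. Otherwise there are positive integers $k$ and $r$ such that
\[\binom{m-k+n-1}{n-1}\leq\sdef(I,m)\leq\binom{rm+n-1}{n-1}\quad\text{for all } m\geq k.\]
\end{thm}

\begin{proof}
Again we may assume that $R$ is local. Powers of a complete intersection are unmixed, which gives the first statement. If $I$ is not a complete intersection, then $\ell(I)=n+1$ by Theorem \ref{cowsiknori}. So condition $(iii)$ of Theorem \ref{gap} fails at $Q=\m$, and the lower bound follows. The upper bound is Lemma \ref{upper}.
\end{proof}

\begin{rem}
The sequence $0,1,3,6,10,9,7,\ldots$ of eight general points in $\P^2$ therefore grows linearly, as does the sequence of every finite subset of $\P^2$ that is not a complete intersection. For any finite set of points in $\P^n$, each positive integer occurs only finitely many times as a symbolic defect.
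\end{rem}

\section{Ideals with prescribed symbolic defects}

Fix $h\geq2$ and put $\delta=h-2$. In this section
\[B=\k[a,b,z_1,\ldots,z_\delta],\qquad\n=\langle a,b,z_1,\ldots,z_\delta\rangle\subset B,\qquad R=B[x].\]
Thus $\n R$ is the ideal of a point of $\P^h$. It is convenient to construct ideals that are homogeneous when $b$ has degree two and the other variables have degree one. The next lemma returns us to the standard grading.

\begin{lem}\label{torsion}
Let $I\subset R$ have radical $\n R$ and be homogeneous when $\deg b=2$. Suppose that $R/I$ is torsion-free over $\k[x]$.
\begin{enumerate}
\item[$(i)$] The ideal $I$ is primary, and $I^{(m)}/I^m$ is the $\k[x]$-torsion submodule of $R/I^m$.
\item[$(ii)$] Substituting $b^2$ for $b$ in generators of $I$ gives an $\n R$-primary ideal that is homogeneous in the standard grading and has the same symbolic defect sequence.
\end{enumerate}
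\end{lem}

\begin{proof}
A prime containing $\n R$ is different from $\n R$ exactly when it contains a nonzero element of $\k[x]$. This gives $(i)$. The substitution is a free extension $R\to R'$ of $\k[x]$-algebras, so it commutes with taking powers of ideals and with taking $\k[x]$-torsion. It also preserves the number of generators of a finite graded module $M$, because $(M\otimes_RR')\otimes_{R'}\k=M\otimes_R\k$. This gives $(ii)$.
\end{proof}

The idea of the construction is to add a binomial $e'-xe$ to a monomial ideal $J$. If a monomial $g\in J^{m-1}$ satisfies $ge'\in J^m$ and $ge\notin J^m$, then $ge$ becomes $x$-torsion modulo the $m$-th power. We therefore need control of all such products.

\subsection{A family of monomial ideals}

Our ideals elaborate on the familiar Ratliff--Rush example $J=\langle a^4,a^3b,ab^3,b^4\rangle$, in which $a^2b^2\notin J$ but $a^2b^2J\subseteq J^2$. For $\tau\in\{1,2,\ldots\}\cup\{\infty\}$ and $0\leq\rho\leq\delta$, put
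\[\Omega(\tau,\rho)=\{(\alpha_0,\ldots,\alpha_\delta)\in\N^{\delta+1}\mid\alpha_0<\tau,\text{ and }\alpha_j=0\text{ for }j>\rho\}.\]

\begin{lem}\label{monomial}
Let $\Omega_\nu=\Omega(\tau_\nu,\rho_\nu)$ for $\nu=1,\ldots,p$. There are an integer $N$, an $\n$-primary monomial ideal $J\subset B$ containing $T_0=a^N$ and $T_j=z_j^2$ for $1\leq j\leq\delta$, and monomials $e_1,\ldots,e_p$ of degree $N$ in $a,b$ with $ae_{\nu+1}=be_\nu$, such that:
\begin{enumerate}
\item[$(i)$] $e_\nu e_{\nu'}\in J^2$ for all $\nu,\nu'$.
\item[$(ii)$] For $m\geq1$ and a monomial $g\in J^{m-1}$, we have $ge_\nu\notin J^m$ if and only if $g=T^\alpha=T_0^{\alpha_0}\cdots T_\delta^{\alpha_\delta}$ with $\alpha\in\Omega_\nu$ and $|\alpha|=m-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=p+1$. Let $L$ be a positive multiple of $q$ with $L\geq\tau_\nu q$ for every finite $\tau_\nu$. Put
\[s_\nu=10L+\nu,\qquad\theta=10L+q,\qquad N=44L.\]
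Then $s_\nu<\theta\leq11L$ and $2\theta\leq N/2$. Define sets of integers
\begin{align*}
E&=\{0,q\}\cup\{s_\nu-\tau_\nu q\mid\tau_\nu<\infty\}\cup\{\theta,\theta+1,\ldots,N\},\\
E_j&=\{4L\}\cup\{s_\nu-4L\mid\rho_\nu<j\}\cup\{\theta,\theta+1,\ldots,N/2\}\qquad(1\leq j\leq\delta).
\end{align*}
The numbers $s_\nu-\tau_\nu q$ lie between $9L$ and $10L$; call them the {\it middle} elements of $E$. Write
\[[s]=a^{N-s}b^s\quad\text{and}\quad[s]_j=z_ja^{N/2-s}b^s.\]
Put $e_\nu=[s_\nu]$. Let $J$ be generated by
\begin{equation}\label{gens}
[s]\ \ (s\in E),\qquad[s]_j\ \ (s\in E_j),\qquad z_j^2,
\end{equation}
together with the monomial generators of $\langle a,b\rangle^{N+1}$ and of $z_j\langle a,b\rangle^{N/2+1}$, for $1\leq j\leq\delta$. Then $J$ is $\n$-primary and $\n e_\nu\subseteq J$.

Since $0\in E$ and $2\theta\leq N/2$, the set $E+E$ contains all integers from $\theta$ to $2N$, and $E+E_j$ contains all integers from $\theta$ to $3N/2$. In particular $s_\nu+s_{\nu'}\in E+E$, which proves $(i)$.

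\medskip
\noindent{\it Claim 1.} If $g$ is one of the listed generators of $J$, other than $T_0,\ldots,T_\delta$, then $ge_\nu\in J^2$.

\noindent{\it Proof of Claim 1.} If $g=[s]$ with $s\neq0$, then $s\geq q$, so $s+s_\nu\in E+E$. If $g=[s]_j$, then $s\geq4L$, so $s+s_\nu\in E+E_j$. If $g\in\langle a,b\rangle^{N+1}$, then $ge_\nu$ is divisible by $[0]$ or by $[N]$, with quotient in $\langle a,b\rangle^{N+1}$.

In the remaining case $ge_\nu=z_ja^{3N/2+1-v}b^v$ for some $v$. Let $s$ be the largest element of $E$ with $s\leq v$. Then $v-s\leq N/2+1$. Hence $[s]$ divides $ge_\nu$, with quotient in $z_j\langle a,b\rangle^{N/2+1}$. \hfill$\Box$

\medskip
\noindent{\it Claim 2.} We have $T^\alpha e_\nu\in J^{|\alpha|+1}$ if and only if $\alpha\notin\Omega_\nu$.

\noindent{\it Proof of Claim 2.} One direction follows from the identities
\[T_0^{\tau_\nu}e_\nu=[s_\nu-\tau_\nu q]\,[q]^{\tau_\nu}\ \ (\tau_\nu<\infty),\qquad
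T_je_\nu=[4L]_j\,[s_\nu-4L]_j\ \ (j>\rho_\nu).\]

Conversely, suppose that $T^\alpha e_\nu\in J^{|\alpha|+1}$. Give $a$ and $b$ weight $1$, and give each $z_j$ weight $N/2$. The generators \eqref{gens} have weight $N$, and the others have weight $N+1$. As $T^\alpha e_\nu$ has weight $(|\alpha|+1)N$, it is a product of $|\alpha|+1$ generators from \eqref{gens}. Comparing exponents of $b$ expresses $s_\nu$ as a sum of elements of $E$ and of the sets $E_j$, all smaller than $\theta$.

The exponent of $z_j$ is even, so an even number of summands come from each $E_j$. Each such summand is at least $4L$, and $s_\nu<11L$. This leaves two cases.

\smallskip
\noindent{\it Case 1.} No summand comes from any $E_j$. Comparing degrees in $a,b$ shows that there are $\alpha_0+1$ summands. At least one is a middle element, because $q$ does not divide $s_\nu$. At most one is, because $s_\nu<18L$. Reducing modulo $q$ shows that $\tau_\nu<\infty$ and that this element is $s_\nu-\tau_\nu q$. So $\tau_\nu$ further summands are equal to $q$, and $\alpha_0\geq\tau_\nu$.

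\smallskip
\noindent{\it Case 2.} Exactly two summands come from the sets $E_j$, both with the same $j$. Then $\alpha_j\geq1$. The two summands add up to at least $8L$, so all the other summands are $0$ or $q$. The two are not both $4L$, because $q$ does not divide $s_\nu$. They are not both greater than $6L$, because $s_\nu<12L$. So they are $4L$ and $s_{\nu'}-4L$, where $\rho_{\nu'}<j$. Reducing modulo $q$ gives $\nu'=\nu$, and thus $j>\rho_\nu$.

\smallskip
In both cases $\alpha\notin\Omega_\nu$. \hfill$\Box$

\medskip
To prove $(ii)$, write $g=g_0g_1\cdots g_{m-1}$, where $g_0$ is a monomial and the other factors are listed generators of $J$. If $g_0\neq1$, then $ge_\nu\in J^m$ because $\n e_\nu\subseteq J$. If some $g_i$ with $i\geq1$ is not one of $T_0,\ldots,T_\delta$, then $ge_\nu\in J^m$ by Claim 1. Otherwise $g=T^\alpha$ with $|\alpha|=m-1$, and Claim 2 applies.
\end{proof}

\subsection{Adding binomials}

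We now turn the sets $\Omega_\nu$ into symbolic defects.

\begin{lem}\label{binomial}
In Lemma \ref{monomial}, suppose that $p=2l$ and that $\Omega_{2i}\subseteq\Omega_{2i-1}$ for $1\leq i\leq l$. Put
\[w_i=e_{2i}-xe_{2i-1}\quad\text{and}\quad I=JR+\langle w_1,\ldots,w_l\rangle.\]
Then $I$ satisfies the hypotheses of Lemma \ref{torsion}, and
\[\sdef(I,m)=\sum_{i=1}^l\#\{\alpha\in\Omega_{2i-1}\setminus\Omega_{2i}\mid|\alpha|=m-1\}.\]
\end{lem}

\begin{proof}
The radical of $I$ is $\n R$. Since $ae_{2i}=be_{2i-1}$, each $w_i$ is homogeneous when $\deg b=2$. By Lemma \ref{monomial} $(i)$, all products $w_iw_{i'}$ lie in $J^2R$. Hence
\[I^m=J^mR+\sum_iw_iJ^{m-1}R.\]

The $\k[x]$-module $R/J^mR$ is free on the monomials of $B$ outside $J^m$. By Lemma \ref{monomial} $(ii)$, the $\k[x]$-module $R/I^m$ is its quotient by the relations
\[T^\alpha e_{2i}-xT^\alpha e_{2i-1}\qquad(1\leq i\leq l,\ \alpha\in\Omega_{2i-1},\ |\alpha|=m-1).\]
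The monomial $T^\alpha e_\nu$ determines $\nu$, through its exponent of $b$, and then determines $\alpha$. So different relations involve disjoint sets of basis elements.

If $\alpha\in\Omega_{2i}$, both monomials in the relation are basis elements, and they contribute a free summand of rank one. If $\alpha\notin\Omega_{2i}$, the first monomial is zero in $R/J^mR$, and the second contributes a summand $\k[x]/\langle x\rangle$. Thus the torsion submodule of $R/I^m$ has the $\k$-basis
\[\{T^\alpha e_{2i-1}\mid1\leq i\leq l,\ \alpha\in\Omega_{2i-1}\setminus\Omega_{2i},\ |\alpha|=m-1\}.\]

For $m=1$ this set is empty, because every $\Omega_\nu$ contains $0$. So Lemma \ref{torsion} applies, and the torsion submodule is $I^{(m)}/I^m$. It is annihilated by $x$. It is also annihilated by $\n$, because $\n e_\nu\subseteq J$. Its number of generators is therefore its dimension over $\k$.
\end{proof}

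\begin{thm}\label{realization}
Let $h\geq2$, and let $f(1),f(2),\ldots$ be nonnegative integers. Suppose that $f(1)=0$ and that $f$ is eventually polynomial of degree at most $h-2$. Then there is a homogeneous ideal $I\subset\k[x_0,\ldots,x_h]$, primary to the ideal of a point of $\P^h$, with $\sdef(I,m)=f(m)$ for all $m\geq1$.
\end{thm}

\begin{proof}
If $f=0$, take the ideal of a point. Otherwise, by Lemmas \ref{torsion} and \ref{binomial}, it is enough to write $f$ as a finite sum of functions of the form
\[m\longmapsto\#\{\alpha\in\Omega(\tau,\rho)\setminus\Omega(\tau',\rho)\mid|\alpha|=m-1\},\qquad1\leq\tau'<\tau\leq\infty.\]
We use two kinds of such functions.
\begin{enumerate}
\item[$(a)$] For $j\geq2$, take $(\tau,\tau',\rho)=(j,j-1,0)$. The function is $1$ at $m=j$ and $0$ elsewhere.
\item[$(b)$] For $c\geq2$ and $0\leq\rho\leq\delta$, take $\tau=\infty$ and $\tau'=c+\rho-1$. We are counting the $\alpha\in\N^{\rho+1}$ with $\alpha_0\geq c+\rho-1$ and $|\alpha|=m-1$. The function is $\binom{m-c}{\rho}$ for $m\geq c$ and $0$ for $m<c$.
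\end{enumerate}

Let $F$ be the polynomial that eventually agrees with $f$, and let $\Delta$ be the forward difference operator. Either $F=0$ or its leading coefficient is positive. So we can choose $c\geq2$ such that $f(m)=F(m)$ for $m\geq c$ and all the integers $\Delta^\rho F(c)$ are nonnegative. Newton's formula gives
\[f(m)=\sum_{\rho=0}^\delta\Delta^\rho F(c)\binom{m-c}{\rho}\quad\text{for } m\geq c.\]
Take $\Delta^\rho F(c)$ copies of $(b)$ for each $\rho$, and $f(j)$ copies of $(a)$ for $2\leq j<c$. Their sum is $f$.
\end{proof}

\section{Symbolic defect sequences of slow growth}

We can now answer Question \ref{mainquestion}.

\begin{thm}\label{classification}
Let $h\geq2$, and let $f(1),f(2),\ldots$ be nonnegative integers with
\[\liminf_{m\to\infty}\frac{(h-1)!\,f(m)}{m^{h-1}}<1.\]
The following are equivalent:
\begin{enumerate}
\item[$(i)$] $f$ is the symbolic defect sequence of a homogeneous ideal of height $h$ in some polynomial ring over $\k$.
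\item[$(ii)$] $f$ is the symbolic defect sequence of the ideal of a zero-dimensional subscheme of $\P^h$ supported at one point.
\item[$(iii)$] $f(1)=0$, and $f$ is eventually polynomial of degree at most $h-2$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{realization} gives $(iii)\Rightarrow(ii)$, and $(ii)\Rightarrow(i)$ is clear. Assume $(i)$. Then $f(1)=0$. The hypothesis on $f$ is incompatible with the lower bound of Theorem \ref{gap}, so $f$ is eventually polynomial. If its degree is $d\geq0$, then its leading coefficient is a positive integer multiple of $1/d!$. The hypothesis therefore forces $d\leq h-2$.
\end{proof}

The next corollary settles the question about bounded symbolic defect raised in \cite{DG}. It makes no assumption on the height.

\begin{cor}\label{bounded}
Let $I$ be a nonzero proper homogeneous ideal of a polynomial ring.
\begin{enumerate}
\item[$(i)$] Either $\sdef(I,m)$ is eventually constant, or there is a $k$ such that $\sdef(I,m)\geq m-k$ for all $m$.
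\item[$(ii)$] The sequence $\sdef(I,m)$ is bounded if and only if $\Rees_s(I)$ is a finite $\Rees(I)$-module and $(\Rees_s(I)/\Rees(I))\otimes_R\k$ has Krull dimension at most one.
\end{enumerate}
Conversely, every eventually constant sequence of nonnegative integers with first term $0$ is the symbolic defect sequence of a zero-dimensional subscheme of $\P^2$.
\end{cor}

\begin{proof}
Principal ideals have symbolic defect zero. Any other $I$ can be written as $gJ$ with $J$ of height $h\geq2$. The proof of Lemma \ref{gcd} identifies the Rees algebras and the symbolic Rees algebras of $I$ and $J$, so we may assume that $I=J$.

If $\Rees_s(I)$ is not finite over $\Rees(I)$, then Theorem \ref{gap} gives $\sdef(I,m)\geq m-k+1$ for $m\geq k$. Otherwise $\sdef(I,m)$ is the Hilbert function of the finite module in $(ii)$. It is eventually constant if this module has dimension at most one, and it is at least $m$ minus a constant if the dimension is larger. The converse statement is Theorem \ref{realization} with $h=2$.
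\end{proof}

Above the threshold, the sequence need not be eventually polynomial. For three noncollinear points in $\P^2$ it is $3m/2-2$ for even $m$ and $3(m-1)/2$ for odd $m$ (see \cite{Olt}). We do not classify the sequences in this range. The following example shows that the threshold itself is attained in every height.

\begin{exmp}\label{sharp}
In $\k[x,a,b]$ let
\[I=\langle a^3b,\ ab^3,\ b^4,\ a^5,\ w\rangle,\qquad w=a^2b^2+x^2a^4.\]
This ideal contains $\langle a,b\rangle^5$ and is homogeneous when $\deg b=2$. The quotient by $I$ is free over $\k[x]$, with basis $a^4$ and the monomials in $a,b$ of degree at most three. So Lemma \ref{torsion} applies.

Products of two of the first three generators give $a^{8-s}b^s$ for $s=2,4,5,6,7,8$. After we invert $x$, the products $ab^3w$, $a^3bw$, and $w^2$ give $s=3$, $1$, and $0$ in turn. So $I^2$ becomes $\langle a,b\rangle^8$. Since $I\subseteq\langle a,b\rangle^4$, induction shows that $I^m$ becomes $\langle a,b\rangle^{4m}$ for all $m\geq2$. Hence $I^{(m)}=\langle a,b\rangle^{4m}$ for $m\geq2$.

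The space $I^{(m)}/\m I^{(m)}$ thus consists of the binary forms of degree $4m$. The image of $I^m$ consists of those divisible by $b^m$. Therefore
\[\sdef(I,m)=(4m+1)-(3m+1)=m\quad\text{for } m\geq2.\]

For $h\geq2$, let $I_h=I+\langle z_1,\ldots,z_{h-2}\rangle$ in the ring $R$ of Section 5. Decomposing $R/I_h^m$ according to the monomials $z^\beta$ and taking $\k[x]$-torsion gives
\[I_h^{(m)}/I_h^m=\bigoplus_{|\beta|<m}z^\beta\big(I^{(m-|\beta|)}/I^{m-|\beta|}\big).\]
It follows that $\sdef(I_h,m)\leq\sum_{|\beta|<m}(m-|\beta|)=\binom{m+h-2}{h-1}$. On the other hand, $a^8\in I_h^{(2)}$ is not integral over $I_h^2$, as one sees by setting all the variables except $a$ equal to zero. So the lower bound of Theorem \ref{gap} holds, and
\[\lim_{m\to\infty}\frac{(h-1)!\,\sdef(I_h,m)}{m^{h-1}}=1.\]
By Lemma \ref{torsion} $(ii)$, the same limit occurs for a primary ideal of height $h$ that is homogeneous in the standard grading.
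\end{exmp}

By Theorem \ref{points}, no nonzero sequence from Theorem \ref{classification} is realized by a reduced set of points in $\P^h$. We do not know what happens for varieties of higher dimension.

\begin{ques}
Which eventually polynomial sequences are symbolic defect sequences of radical ideals, or of prime ideals, in polynomial rings?
\end{ques}

\end{document}
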